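# Computation of Twin-Width and Oriented Twin-Width: Tight Lower Bounds from Subgraph Isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce Subgraph Isomorphism on $n$-vertex graphs to computing the twin-width of a graph on $O(n)$ vertices. Hence the brute-force running time $n^{O(n)}$ for twin-width cannot be lowered to $n^{o(n)}$ unless the same can be done for Subgraph Isomorphism. This answers a question of Bergé, Bonnet and Déprés, who proved a $2^{\Omega(n/\log n)}$ lower bound. They posed it under the Exponential Time Hypothesis (ETH), whose refutation has since been announced. Our reduction needs no hypothesis, and shows that even a $2^{o(n\sqrt{\log n})}$-time algorithm for twin-width would improve on the announced algorithms for 3-SAT. The results extend to oriented twin-width and to every parameter between the two.

## 1 Introduction

The *twin-width* $\mathrm{tww}(G)$ of a graph $G$ measures how much error must be tolerated while its vertices are merged into one. Two disjoint vertex sets are *homogeneous* if either all edges between them are present or none is. In a partition of $V(G)$, the *red degree* of a part is the number of other parts that are not homogeneous to it. A *contraction sequence* starts from the partition into singletons and merges two parts at a time, adjacent or not, until one part remains. Then $\mathrm{tww}(G)$ is the least $d$ for which some contraction sequence keeps all red degrees at most $d$. The parameter was introduced by Bonnet, Kim, Thomassé and Watrigant [4], building on work of Guillemot and Marx [11]. They proved that first-order model checking is fixed-parameter tractable once a contraction sequence of bounded red degree is given.

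Trying all contraction sequences determines the twin-width of an $n$-vertex graph in time $n^{2n+O(1)}$. Bergé, Bonnet and Déprés [2] proved that deciding $\mathrm{tww}(G)\le 4$ is NP-complete and takes time $2^{\Omega(n/\log n)}$ under the ETH. They noted that no $2^{O(n)}$-time algorithm for twin-width is known. They then asked whether the lower bound for computing it can be raised to $2^{\Omega(n)}$, or even to the bound $2^{\Omega(n\log n)}$ known for Subgraph Isomorphism [5] and for the Hadwiger number [8]. We obtain the stronger bound.

**Theorem 1.** *If the twin-width of an $n$-vertex graph can be computed in time $n^{o(n)}$, then Subgraph Isomorphism on $n$-vertex graphs can be solved in time $n^{o(n)}$, and in particular the ETH is false. The same implication holds with $2^{O(n)}$ in place of both occurrences of $n^{o(n)}$.*

The form of this statement matters. In October 2026, manuscripts by OpenAI [17] and by Anthropic announced that the ETH is false (see [14, 15]). As recorded in [14], the announced running time for 3-SAT with $M$ clauses is $2^{O(M/\sqrt{\log M})}$. If these claims hold, a lower bound from the ETH is only as informative as the reduction behind it.

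Our reduction starts from *arbitrary* instances of Subgraph Isomorphism, for which we know of no $n^{o(n)}$-time algorithm even with the announced results. It also has quantitative consequences for 3-SAT (Corollary 12):

| Time for twin-width | Resulting time for 3-SAT |
|---|---|
| $2^{o(n\log n)}$ | $2^{o(M)}$ |
| $2^{o(n\sqrt{\log n})}$ | $2^{o(M/\sqrt{\log M})}$ |
| $2^{O(n)}$ | $2^{O(M/\log M)}$ |

The last two lines would beat the announced bound. Our graphs have $O(M/\log M)$ vertices, where those of [2] have $O(M\log M)$. We do not derive our bound from the $k\times k$ Clique Hypothesis, which Szeider [20] proposed as a replacement for the ETH. One obstacle is that its instances carry $\Theta(k^4)$ bits, while a graph on $O(k)$ vertices carries only $O(k^2)$.

It is instructive to compare twin-width with older width parameters. Each of the following is also a minimum over $n^{\Theta(n)}$ decompositions or orderings.

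- **Treewidth, pathwidth and bandwidth** can be computed in time $2^{O(n)}$ (see [7]).
- **Branchwidth** can be computed in time $2^{O(n)}$, even for hypergraphs [13].
- **Rank-width** can be computed in time $2^n n^{O(1)}$ [18], and **NLC-width** in time $3^n n^{O(1)}$ [16]. These are close to twin-width: they are bounded exactly when some contraction sequence keeps the components of the non-homogeneity relation bounded [3].

Theorem 1 sets twin-width apart from all of them, unless Subgraph Isomorphism has a single-exponential algorithm. Existing approaches to computing twin-width use SAT solvers and branch-and-bound [19], or structural parameters of the input [9].

Our proof covers more than twin-width. A vertex $z$ *splits* a set $P$ if $z\notin P$ and $z$ has both a neighbor and a non-neighbor in $P$. The *out-degree* of a part $P$ is the number of parts containing a vertex that splits $P$. Replacing red degree by out-degree defines the *oriented twin-width* $\mathrm{otww}(G)$ [3], which is at most $\mathrm{tww}(G)$. All our results hold for every parameter that lies between these two. We also show that, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, the decision problem for such a parameter cannot be compressed to $O(n^{2-\varepsilon})$ bits (Corollary 13).

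**Technical Details.** The chain of reductions is

$$\text{3-SAT}\ \to\ \text{List Subgraph Isomorphism}\ \to\ \text{Budgeted Cross Matching}\ \to\ \text{Twin-Width}.$$

The first step is due to Cygan et al. [5]. The other two build on the idea by which Fomin, Lokshtanov, Mihajlin, Saurabh and Zehavi [8] settled the Hadwiger number. They represent the pattern on a set $A$ and the host on a set $B$, and read an embedding off a perfect matching contracted between $A$ and $B$. They then add linearly many vertices so that a counting argument forces every solution to be such a matching.

We place the pattern $G$ on $A$ and the host $H$ on $B$, with no edges in between. When $a\in A$ is merged with $b\in B$, their neighbors in $G$ and $H$ all split the new part. A neighbor of $a$ and a neighbor of $b$ that were merged earlier count only once. Thus every correctly embedded edge saves one unit of out-degree, and we set the budgets so that all edges must yield this saving.

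Forcing the matching requires a new gadget. In [8] the number of contractions is limited, whereas a contraction sequence eventually merges everything. We therefore attach a *lock* on $O(n)$ vertices, built from Hadamard codes. Every first contraction that touches the lock exceeds the allowed degree, with one exception. The exceptional pair is split by every vertex of $A\cup B$, and it becomes affordable exactly when $A\cup B$ has shrunk to $n$ parts. Merging it starts a cascade that collapses the whole graph.

Letting one contracted pair enable the next, and using this to unlock a graph, are ideas from [2], where they are realized by sparse gadgets. Excluding contractions because neighborhoods differ in many vertices is a standard argument (see [1]). Our lock combines the two with only linearly many vertices, at the price of a threshold $d=\Theta(n)$.

**Preliminaries.** The remaining conventions are collected in Appendix A.

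## 2 Lower Bound: List Subgraph Isomorphism

This section records a known hardness result in a form that does not mention the ETH. It concerns the following problem.

> **List Subgraph Isomorphism (LSI)**
>
> **Input:** Graphs $G$ and $H$ on $n$ vertices each, and a list $\ell(a)\subseteq V(H)$ for each $a\in V(G)$.
>
> **Question:** Is there a bijection $\varphi:V(G)\to V(H)$ that maps edges to edges and satisfies $\varphi(a)\in\ell(a)$ for all $a$?

Subgraph Isomorphism is the special case in which the pattern is padded with isolated vertices and every list is $V(H)$. If $\varphi$ may be any function, and the graphs may have different sizes, the problem is called List Homomorphism. The statement we need is the following.

**Lemma 2.** *Given a 3-CNF formula with $M$ clauses, one can compute in time $2^{O(\sqrt M\log M)}$ a collection of LSI instances, each on $O(M/\log M)$ vertices, such that the formula is satisfiable if and only if one of them is a Yes-instance.*

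It follows from two results of Cygan et al., both of which are also presented in [8].

**Proposition 3** ([5, Lemma 3.3]). *There are constants $\gamma,\lambda\ge2$ such that the following holds for all large $N$. Given an $N$-vertex graph of maximum degree at most 4 and an integer $2\le r\le\sqrt{N/(2\lambda)}$, one can construct an instance $(G,H,\ell)$ of List Homomorphism with $|V(G)|\le N/r$ and $|V(H)|\le\gamma^r$ that is a Yes-instance exactly when the given graph is 3-colorable. The construction takes time polynomial in $N$ and $\gamma^r$.*

**Lemma 4** ([5]). *An instance of List Homomorphism with $|V(G)|=n$ and $|V(H)|=h$ is equivalent to the disjunction of $\binom{n+h-1}{n}$ instances of LSI on $n$ vertices. These can be listed in polynomial time per instance.*

The short proofs of Lemmas 2 and 4 are in Appendix B.

## 3 Lower Bound for the Budgeted Cross Matching Problem

We now pass to a relative of the Cross Matching problem of [8], in which the order of the contractions matters. Given sets $A$ and $B$, a *cross pair* is a set $\{a,b\}$ with $a\in A$ and $b\in B$.

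> **Budgeted Cross Matching**
>
> **Input:** An integer $n\equiv3\pmod 4$, a graph $L$ with a partition $(A,B,C_1,\dots,C_n)$ of $V(L)$ where $|A|=|B|=n$ and $|C_i|=2$, and budgets $\beta:A\cup B\to\{0,\dots,3n\}$. Every edge has an endpoint in $A\cup B$, no edge joins $A$ to $B$, and the two vertices of each $C_i$ have the same neighbors.
>
> **Question:** Starting from singletons, can $n$ disjoint cross pairs be merged one after another so that each pair $\{a,b\}$ has out-degree at most $\beta(a)+\beta(b)$ immediately after it is merged?

The purpose of this section is the next lemma.

**Lemma 5.** *An instance of LSI on $n_0$ vertices can be transformed in polynomial time into an equivalent instance of Budgeted Cross Matching with $n\le n_0+3$.*

*Proof.* Let $(G,H,\ell)$ be the given instance. We may assume that every vertex of $H$ belongs to some list. Otherwise the answer is No, and we replace the instance by the one in which $G$ is a triangle, $H$ has three isolated vertices, and all lists are full.

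Next, add at most three isolated vertices to each graph, so that their common order $n$ is congruent to 3 modulo 4. The list of each new vertex of $G$ consists of the new vertices of $H$. This preserves the answer.

Let $A=V(G)=\{a_1,\dots,a_n\}$ and $B=V(H)$. Write $\deg^-(a_i)$ for the number of neighbors $a_j$ of $a_i$ with $j<i$, and $\deg^+(a_i)$ for the number with $j>i$. Write $\mu(b)\ge1$ for the number of lists containing $b$. The new instance is as follows.

- The graph $L$ contains the disjoint union of $G$ and $H$.
- For each $i$, the two new vertices forming $C_i$ have neighborhood $\{a_i\}\cup\ell(a_i)$.
- The budgets are $\beta(a)=\deg^+(a)$ for $a\in A$, and $\beta(b)=\deg_H(b)+2\mu(b)-2$ for $b\in B$.

This instance meets all the input requirements.

Consider any bijection $\varphi:A\to B$ and any order of merging the pairs $\{a,\varphi(a)\}$. Call an edge $aa'$ of $G$ *preserved* if $\varphi(a)\varphi(a')\in E(H)$. Let $\sigma(a)$ be the number of preserved edges $aa'$ such that the pair of $a'$ is merged before the pair of $a$. Let $\delta(a)=0$ if $\varphi(a)\in\ell(a)$, and $\delta(a)=1$ otherwise.

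**Claim 6.** *Let $b=\varphi(a)$. Immediately after $\{a,b\}$ is merged, its out-degree equals*
$$\beta(a)+\beta(b)+\deg^-(a)-\sigma(a)+4\delta(a).$$

*Proof of Claim 6.* The vertices of $A\cup B$ that split $\{a,b\}$ are those of $N_G(a)\cup N_H(b)$. Two of them share a part exactly when they form an earlier cross pair, and there are $\sigma(a)$ such parts. They therefore occupy $\deg_G(a)+\deg_H(b)-\sigma(a)$ parts.

Among the sets $C_i$, the vertex $a$ is adjacent to one and $b$ is adjacent to $\mu(b)$. The former is among the latter exactly when $\delta(a)=0$. So these sets contain $2\mu(b)-2+4\delta(a)$ vertices that split $\{a,b\}$, and each is a singleton part. Adding the two counts gives the claim. ◇

Suppose that $\varphi$ solves the LSI instance, and merge the pairs in the order $a_1,\dots,a_n$. Then $\sigma(a)=\deg^-(a)$ and $\delta(a)=0$ for all $a$, so every budget is met.

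Conversely, suppose that some bijection $\varphi$ and some order meet every budget. The sum of the values $\deg^-(a)$ is $|E(G)|$, and the sum of the values $\sigma(a)$ is the number of preserved edges. Summing Claim 6 over $A$ yields
$$\bigl(\text{number of edges of }G\text{ that are not preserved}\bigr)+4\sum_{a\in A}\delta(a)\le0 .$$
Both terms are non-negative, so both vanish. Hence $\varphi$ solves the LSI instance. ∎

## 4 Lower Bounds: Twin-Width and Oriented Twin-Width

This section establishes the following theorem, from which Theorem 1 is deduced at the end.

**Theorem 7.** *There is a polynomial-time algorithm that, given an instance of LSI on $n$ vertices, outputs a graph $\Gamma$ on $O(n)$ vertices and an integer $d$ such that*

- *for a Yes-instance, $\mathrm{tww}(\Gamma)\le d$;*
- *for a No-instance, $\mathrm{otww}(\Gamma)>d$.*

We first construct $\Gamma$ from an instance of Budgeted Cross Matching. We then show that every contraction sequence with out-degrees at most $d$ begins with a cross matching. Finally, we show that every solution of the instance extends to a full sequence with red degrees at most $d$.

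Fix an instance $(n,L,A,B,C_1,\dots,C_n,\beta)$, and note that $n\ge3$. Let $q=4^k$ be the least power of 4 with $q\ge128n$, and put
$$d=q-1,\qquad m=2(q-1),\qquad t=(n+1)/4 .$$

**An auxiliary graph.** Define a graph $J$ on $\{0,\dots,m-1\}$ as follows. First join every two distinct numbers whose cyclic distance modulo $m$ is at most $q/4$. Then, for each of the $t$ integers $j$ with $q/4-t<j\le q/4$, delete the edges $\{0,j\}$ and $\{0,m-j\}$ and add the edge $\{j,m-j\}$. The added edge is new, because its ends are at cyclic distance $2j>q/4$. The graph $J$ has three properties that we use.

- **(J1)** Every vertex other than 0 has degree $q/2$, and $2\deg_J(0)=q-4t=d-n$.
- **(J2)** If $0\le j<i<m$ and $i-j\le n+1$, then $i$ and $j$ are adjacent. This holds because $n+1\le q/4-t$.
- **(J3)** Every interval $\{0,\dots,i\}$ has at most $q/2+t$ neighbors outside itself: at most $q/4$ beyond each end, and at most $t$ through added edges.

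**Definition 8.** The graph $\Gamma$ has vertex set $A\cup B\cup X\cup Y$, where $X\cup Y$ is called the *lock*. Its edges are exactly those listed below.

1. **Keys.** The set $X$ is the union of $m$ disjoint pairs $X_i=\{x_i^0,x_i^1\}$, $0\le i<m$, called *keys*. For each edge $ij$ of $J$, add the edges $x_i^0x_j^0$ and $x_i^1x_j^1$.

2. **Code vertices.** The set $Y$ is the union of four disjoint cliques of size $q$,
$$Y_s^e=\{y^e_{s,p}:p\in\mathbb F_2^{2k}\},\qquad s\in\{1,2\},\ e\in\{0,1\}.$$
Fix a bijection $i\mapsto(s_i,u_i)$ from $\{0,\dots,m-1\}$ to $\{1,2\}\times(\mathbb F_2^{2k}\setminus\{0\})$. Join $y^e_{s,p}$ to both vertices of $X_i$ whenever $s=s_i$ and $\langle u_i,p\rangle=1$.

3. **The instance.** Identify $C_i$ with the key $X_{n+i}$ for $1\le i\le n$, and add all edges of $L$.

4. **The first key.** Join $x_0^0$ to all of $A$, and $x_0^1$ to all of $B$.

5. **Signatures.** The keys $X_i$ with $i>2n$ contain $4q-4n-6$ vertices. Divide these vertices into a set $R_B$ of size $3q$ and a set $R_A$ of size $q-4n-6$. Identify $R_B$ with $\{1,2,3\}\times\mathbb F_4^k$, and $R_A$ with a subset of $\mathbb F_4^k$. Choose distinct linear hyperplanes $\Pi_w$ of $\mathbb F_4^k$ for the $2n$ vertices $w\in A\cup B$. Join each $w$ to a set $S_w$ chosen as follows.
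   - For $b\in B$: $S_b\subseteq\{1,2,3\}\times\Pi_b$ and $|S_b|=3q/4-\beta(b)$.
   - For $a\in A$: $S_a\subseteq R_A$, $|S_a|=q/4-3-\beta(a)$ and $|S_a\cap\Pi_a|\ge q/4-6n$.

The choices in item 5 are possible. There are $(q-1)/3\ge2n$ hyperplanes, each of size $q/4$. Moreover,
$$|\Pi_a\cap R_A|\ge q/4-4n-6\ge q/4-6n\qquad\text{and}\qquad q/4-6n\le q/4-3-\beta(a)\le|R_A| .$$
Since $q<512n$, the graph $\Gamma$ has $2n+8q-4<4098n$ vertices. It can be built in polynomial time.

The signatures turn the individual budgets into the single threshold $d$. Outside $V(L)$, a cross pair $\{a,b\}$ is split exactly by the vertices of $S_a\cup S_b\cup X_0$, and there are $d-\beta(a)-\beta(b)$ of them. So if $\{a,b\}$ is a part of a partition in which all lock vertices are singletons, then
$$\mathrm{outdeg}_\Gamma(\{a,b\})=\mathrm{outdeg}_L(\{a,b\})+d-\beta(a)-\beta(b),\tag{1}$$
where the out-degree in $L$ refers to the partition restricted to $V(L)$.

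The next lemma identifies the contractions that are too expensive while the lock is untouched.

**Lemma 9.** *Each of the following sets is split by at least $q$ lock vertices:*

1. *a set of two vertices that meets the lock and is not a key;*
2. *a set of two vertices of $B$;*
3. *a set consisting of two vertices of $A$ and one vertex of $B$.*

*Proof.* For item 1, let the set be $\{v,w\}$. Up to symmetry there are five cases.

- *$v\in X$ and $w\in A\cup B$.* Let $v\in X_i$. Since $u_i\ne0$, the vertex $v$ has $q/2$ neighbors in each of $Y^0_{s_i}$ and $Y^1_{s_i}$. The vertex $w$ has no neighbor in $Y$.

- *$v\in X_i$ and $w\in X_j$ with $i\ne j$.* If $s_i\ne s_j$, their neighborhoods in $Y$ are disjoint and have size $q$ each. If $s_i=s_j=s$, the pair is split by the $q$ vertices $y^e_{s,p}$ with $\langle u_i+u_j,p\rangle=1$.

- *$v=y^e_{s,p}$ and $w=y^e_{s,p'}$ lie in the same clique.* Exactly $q/2$ vectors $u$ satisfy $\langle u,p+p'\rangle=1$, and all of them are non-zero. For each of them, both vertices of the key $X_i$ with $(s_i,u_i)=(s,u)$ split the pair.

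- *$v$ and $w$ lie in different cliques of $Y$.* The other $2q-2$ vertices of these two cliques split the pair.

- *$v=y^e_{s,p}$ and $w\notin Y$.* For every $p'\ne p$, the vertex $v$ is adjacent to exactly one of $y^0_{s,p'}$ and $y^1_{s,p'}$, while $w$ is adjacent to both or to neither. This gives $q-1$ splitting vertices in $Y$. To find one more, take a key that does not contain $w$ and in which $w$ has exactly one neighbor. If $w\in A\cup B$, take $X_0$; if $w\in X_i$, take $X_j$ for any neighbor $j$ of $i$ in $J$. As $v$ is adjacent to both vertices of this key or to neither, one of them splits the pair.

For item 2, recall that two distinct hyperplanes share $q/16$ points. Thus for distinct $b,b'\in B$,
$$|S_b\triangle S_{b'}|\ge3\cdot2\left(\frac q4-\frac q{16}\right)-6n=\frac{9q}8-6n\ge q ,$$
and every vertex of $S_b\triangle S_{b'}$ splits $\{b,b'\}$.

For item 3, the set $\{a,a',b\}$ is split by every vertex of $S_a\cup S_{a'}\cup S_b$, because $A$ has no neighbors in $R_B$ and $B$ has none in $R_A$. The size of this union is at least
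$$2\left(\frac q4-6n\right)-\frac q{16}+\frac{3q}4-3n=\frac{19q}{16}-15n\ge q .\qquad∎$$

We can now prove that the lock forces a matching.

**Lemma 10.** *In every contraction sequence of $\Gamma$ with all out-degrees at most $d$, the first $n$ contractions create $n$ disjoint cross pairs.*

*Proof.* Call a set *tame* if it is a singleton, a subset of $A$, or a cross pair. All parts are tame at the start, and $V(\Gamma)$ is not tame. Let $Z$ be the first part created that is not tame, and let $\mathcal P$ be the partition in which it first appears. Then $Z$ is the union of two tame sets, and all other parts of $\mathcal P$ are tame. In particular, every lock vertex outside $Z$ is a singleton of $\mathcal P$. Therefore
$$\text{at most }d=q-1\text{ lock vertices split }Z.\tag{2}$$

Suppose that $Z\subseteq A\cup B$. As $Z$ is not tame, it contains either two vertices of $B$, or one vertex of $B$ and two vertices of $A$. Every lock vertex that splits such a subset also splits $Z$. Items 2 and 3 of Lemma 9 then contradict (2).

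Thus $Z$ meets the lock, and one of the two merged parts is a singleton $\{v\}$ with $v\in X\cup Y$. Let $w$ be a vertex of the other merged part. That part is either $\{w\}$ or a subset of $A\cup B$, so $Z$ contains no lock vertex outside $\{v,w\}$. Hence every lock vertex that splits $\{v,w\}$ also splits $Z$. By (2) and item 1 of Lemma 9, the pair $\{v,w\}$ is a key $X_i$, and so $Z=X_i$.

For every neighbor $j$ of $i$ in $J$, both vertices of $X_j$ split $X_i$. If $i\ne0$, this gives $q$ splitting vertices by (J1), contrary to (2). So $Z=X_0$.

The key $X_0$ is split by $d-n$ singletons in $X$ and by every vertex of $A\cup B$. Since its out-degree is at most $d$, at most $n$ parts of $\mathcal P$ meet $A\cup B$. A tame set contains at most one vertex of $B$, so there are exactly $n$ such parts and each contains a vertex of $B$. A tame set that meets $B$ has at most two elements, and these $n$ parts cover $2n$ vertices. They are therefore all cross pairs.

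Just before $Z$ is created, the partition thus consists of $n$ cross pairs and the singletons of the lock. Parts never shrink, so the preceding contractions were exactly the $n$ contractions creating these pairs. ∎

For the other direction, we show that a solution opens the lock.

**Lemma 11.** *If the instance of Budgeted Cross Matching is a Yes-instance, then $\mathrm{tww}(\Gamma)\le d$.*

*Proof.* We contract $\Gamma$ in five stages.

1. Merge the cross pairs of a solution, in the order of that solution.
2. For $i=0,1,\dots,m-1$, merge the two vertices of $X_i$.
3. Contract each of the four cliques of $Y$ to a single part, adding its vertices to that part one at a time.
4. For $i=1,\dots,m-1$, merge $X_i$ into $X_0\cup\dots\cup X_{i-1}$.
5. Merge the remaining $n+5$ parts in any order.

In Stage 5 all red degrees are at most $n+4\le d$. We now go through all kinds of parts that occur in Stages 1–4.

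*Singletons.* A singleton is homogeneous to every other singleton, so only larger parts need to be counted.

- Singletons in $A\cup B$ occur only in Stage 1, when there are at most $n$ larger parts.
- Singletons in $X$ occur only in Stages 1 and 2. Each is non-homogeneous to at most $n$ cross pairs and $q/2$ keys, and $n+q/2\le d$.
- Singletons in $Y$ occur only in Stages 1–3. Each is homogeneous to all cross pairs, to all keys, and to all other parts contained in a clique of $Y$. Its red degree is 0.

*Cross pairs.* By (1), a cross pair $P=\{a,b\}$ has out-degree at most $d$ when it is created, and merging other parts cannot increase its out-degree. It therefore suffices to show that every other part $Q$ in which no vertex splits $P$ is homogeneous to $P$.

Each vertex of such a part $Q$ is adjacent to both $a$ and $b$ or to neither. If none is adjacent to both, we are done. Otherwise $Q$ meets some $C_i$, since all common neighbors of $a$ and $b$ lie in these sets. Also $x_0^0\notin Q$, because $x_0^0$ splits $P$. Thus $Q$ is not one of the unions formed in Stage 4, and so $Q\subseteq C_i$. The two vertices of $C_i$ have the same neighbors in $A\cup B$, so $Q$ is homogeneous to $P$.

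*Keys during Stage 2.* At this stage $Y$ consists of singletons, each homogeneous to every key, and $A\cup B$ consists of $n$ parts.

- The key $X_0$ has $d-n$ neighbors in $X$. Its red degree is at most $(d-n)+n=d$.
- A key $X_i$ with $1\le i\le n$ has no neighbor in $A\cup B$ and has $q$ neighbors in $X$. By (J2), two of these form the key $X_{i-1}$, which is already merged. Its red degree is at most $q-1=d$.
- A key $X_i$ with $i>n$ also has $q$ neighbors in $X$. By (J2), they include the $n+1$ merged keys $X_{i-n-1},\dots,X_{i-1}$. Its red degree is at most $q-(n+1)+n=d$.

*Parts inside $Y$ with at least two vertices.* These occur only after Stage 2. Such a part lies in one clique $Y_s^e$, and is homogeneous to every other part inside $A\cup B\cup Y$. Its neighbors in $X$ lie in the $q-1$ keys $X_i$ with $s_i=s$, and each key is by now contained in one part. Its red degree is at most $q-1=d$.

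*Parts inside $X$ during Stages 3 and 4.* Such a part is a key or a union $X_0\cup\dots\cup X_i$. By (J1) and (J3), it has neighbors in at most $q/2+t$ other parts inside $X$. Outside $X$, it can be non-homogeneous only to the $n$ cross pairs and to the at most four non-singleton parts inside $Y$. Its red degree is at most $q/2+t+n+4\le d$. ∎

*Proof of Theorem 7.* Apply Lemma 5, and construct $\Gamma$ and $d$ from the resulting instance as in Definition 8. This takes polynomial time, and $\Gamma$ has $O(n)$ vertices. For a Yes-instance, Lemma 11 gives $\mathrm{tww}(\Gamma)\le d$.

Now suppose that $\mathrm{otww}(\Gamma)\le d$, and take a contraction sequence witnessing this. By Lemma 10, it begins by merging $n$ disjoint cross pairs while all lock vertices are singletons. By (1), each pair $\{a,b\}$ has out-degree at most $\beta(a)+\beta(b)$ in $L$ when it is created. These contractions solve the instance of Budgeted Cross Matching, so the LSI instance is a Yes-instance. ∎

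**Corollary 12.** *Let $\rho$ be a graph parameter with $\mathrm{otww}\le\rho\le\mathrm{tww}$. Suppose that $\rho$ can be computed on $n$-vertex graphs in time $T(n)$, where $T$ is non-decreasing. Then, for an absolute constant $c$:*

1. *LSI and Subgraph Isomorphism on graphs with at most $n$ vertices can be solved in time $T(cn)+n^{O(1)}$.*
2. *List Homomorphism on graphs with at most $n$ vertices can be solved in time $4^n\bigl(T(cn)+n^{O(1)}\bigr)$.*
3. *3-SAT with $M$ clauses can be solved in time $2^{O(\sqrt M\log M)}\cdot T(\lceil cM/\log M\rceil)$.*

*Proof.* In Theorem 7, a Yes-instance gives $\rho(\Gamma)\le\mathrm{tww}(\Gamma)\le d$, and a No-instance gives $\rho(\Gamma)\ge\mathrm{otww}(\Gamma)>d$. This proves item 1. Items 2 and 3 follow by applying item 1 to every instance produced by Lemma 4 and Lemma 2, respectively. ∎

Theorem 1 is the case $\rho=\mathrm{tww}$. Its claims about Subgraph Isomorphism follow from item 1. If $T(n)=n^{o(n)}$, item 3 solves 3-SAT in time $2^{o(M)}$, which refutes the ETH by the Sparsification Lemma [12]. Item 3 also gives the table in the introduction.

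**Corollary 13.** *Let $\rho$ be as in Corollary 12, and let $\varepsilon>0$. Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, the problem of deciding $\rho(G)\le d$, given an $n$-vertex graph $G$ and an integer $d$, has no polynomial-time many-one reduction to any language with outputs of $O(n^{2-\varepsilon})$ bits.*

*Proof.* Dell and van Melkebeek [6] proved this statement for Vertex Cover on $n$-vertex graphs, and hence for Clique. Clique is a special case of LSI, and Theorem 7 increases the number of vertices by only a constant factor. ∎

## A Preliminaries

Graphs are finite, simple and undirected. We write $N_G(v)$ for the set of neighbors of $v$ in $G$, and $\deg_G(v)$ for its size. A neighbor of a set is a vertex outside the set that is adjacent to one of its members. The symbol $\triangle$ denotes symmetric difference, and logarithms without a stated base are binary.

A part containing a vertex that splits $P$ is not homogeneous to $P$. Hence out-degree never exceeds red degree, and $\mathrm{otww}(G)\le\mathrm{tww}(G)$.

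We write $\mathbb F_2$ and $\mathbb F_4$ for the fields with two and four elements, and $\langle\cdot,\cdot\rangle$ for the standard bilinear form over $\mathbb F_2$. For $u\ne0$, exactly half of all vectors $p$ satisfy $\langle u,p\rangle=1$. A linear hyperplane of $\mathbb F_4^k$ is a subspace of dimension $k-1$. There are $(4^k-1)/3$ of them, and any two distinct ones intersect in a subspace of dimension $k-2$.

The ETH is the statement that, for some $\varepsilon>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{\varepsilon N})$.

## B Details Omitted from Section 2

Both arguments are those of [5].

*Proof of Lemma 4.* Enumerate the $\binom{n+h-1}{n}$ ways to assign non-negative integers $n_v$ with sum $n$ to the vertices $v$ of $H$. For each assignment, replace every $v$ by $n_v$ copies, and join two copies exactly when their originals are adjacent. In every list, replace each vertex by all its copies.

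Given a solution of one of these LSI instances, sending each copy back to its original gives a list homomorphism. Conversely, a list homomorphism $\varphi$ gives a solution of the instance with $n_v=|\varphi^{-1}(v)|$: map the vertices of $\varphi^{-1}(v)$ to distinct copies of $v$. ∎

*Proof of Lemma 2.* The standard reductions [10] turn the formula into a graph of maximum degree at most 4 on $N=\Theta(M)$ vertices that is 3-colorable exactly when the formula is satisfiable. We may assume that $N$ is large.

Apply Proposition 3 with $r=\lfloor\frac12\log_\gamma N\rfloor$. In polynomial time, this gives an equivalent instance of List Homomorphism with $n=O(M/\log M)$ and $h\le\sqrt N$. Lemma 4 turns it into at most $(n+1)^h=2^{O(\sqrt M\log M)}$ instances of LSI on $n$ vertices. ∎
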